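# Optimal distributed goodness-of-fit testing from i.i.d. samples under communication constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $m$ machines holds $n$ independent draws from a distribution on $d$ points and may send $b$ bits to a central machine, which has to test for uniformity. We determine the minimax separation rate, up to constant factors, for all values of $m,n,d,b$ and for private coin, public coin and sequentially interactive protocols. We deduce the minimax rates for distributed testing of a smooth density, for every division of the sample over the machines.

The rates agree with those of the Gaussian model when $n\gtrsim d\log d$. For smaller $n$ they can be polynomially faster. When $n$ is of order $d$, interaction can strictly improve on shared randomness, which it cannot do when $n=1$ or $n\gtrsim d\log d$. The lower bounds follow from a theorem that applies to arbitrary local information constraints.

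**Keywords:** distributed methods, goodness-of-fit testing, multinomial model, density model, minimax rates.

## 1. Introduction

Many data sets are collected at separate sites, each of which can pass on only a short summary. A basic question is how much statistical power this costs. Szabó, Vuursteen and van Zanten [1] answered it for signal detection in the normal means and white noise models. These models are studied mainly as idealizations of sampling problems, in which one observes independent draws from an unknown distribution. Without constraints, the idealization predicts the right testing rates. Under communication constraints it need not, since each machine compresses a sample that may be far too small to look Gaussian.

In this paper we treat the sampling problem itself. Machine $j\in\{1,\dots,m\}$ observes
$$X^j=(X^j_1,\dots,X^j_n),\qquad X^j_t\overset{\text{iid}}{\sim}p, \tag{1.1}$$
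where $p$ is a distribution on $d$ cells, and transmits $b$ bits. The central machine tests whether $p$ is the uniform distribution $u$, against $\|p-u\|_1\ge\rho$. We find the smallest detectable $\rho$, with no restriction on the parameters and no logarithmic gaps.

The answer has the same form as in the Gaussian model, with $b$ replaced by an *effective budget*. For sparse local samples the effective budget is $2^b$, and for dense ones it is $b$. In between there are two effective budgets. The larger one is attained by reporting only the unusually crowded cells, and it governs private coin and interactive protocols. The smaller one governs public coin protocols. In the density model these effects change the exponent of the minimax rate.

### 1.1. Related literature

For $n=1$, Acharya, Canonne and Tyagi [2, 3] found the private and public coin rates. Acharya et al. [4] showed that sequential interaction then gives nothing beyond a public coin. These papers express their lower bounds through norms of a channel information matrix, and Theorem 5.1 below is a many-sample counterpart of their results. Gaussian mean testing was studied in [5, 1] and more recently in [6].

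For $n>1$ only parts of the picture were known. Fischer, Meir and Oshman [7] and Meir, Minzer and Oshman [8] concentrate on one-bit votes. Diakonikolas et al. [9] study total communication. Their bounds match in a restricted range, which requires $n\ll\rho^{4/3}d^{0.3}$. Canonne, Gentle and Singhal [10] construct one-bit tests under user-level privacy.

The closest work is by Vuursteen [11]. He transfers the Gaussian rates to (1.1) by asymptotic equivalence, assuming that $md\log d/\sqrt n\to0$ and that the ratios of cell probabilities are bounded. He also notes that the techniques for $n=1$ and for the Gaussian model do not extend to general $n$. For estimation, the dependence on $n$ was described in [12, 13].

Several ingredients of our proofs are borrowed.

- The paired perturbation is Paninski's [14]. Placing it in the least informative directions is an idea of [2, 1].
- The chain rule argument of Section 7.2 is in the manner of [9, 4].
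- Bounding Fisher information by the entropy of the transcript goes back to [15]. Converting it to mutual information by the logarithmic Sobolev inequality appears in [16].
- Our prior adapts a construction of Rothvoss [17], and the stopping of overly concentrated posteriors resembles an argument of Raz [18].
- Among the protocols, random halving is from [3], the first-hit transcript is close to a scheme in [12], and the two-stage test is related to the bipartite collision test of [9].

### 1.2. Overview of the results and organization

The main contributions are:

- Matching lower and upper bounds in model (1.1), for all $m,n,d,b$ and all three classes of protocols (Theorems 3.1 and 3.2).
- A lower bound for arbitrary local constraints, in terms of two norms of the Fisher information of a single transcript (Theorem 5.1).
- The minimax rates for distributed testing of a Sobolev smooth density (Theorem 6.1).

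Section 2 defines the problem and Section 3 states the rates. Section 4 constructs the optimal tests. Section 5 outlines the lower bound, and Section 6 treats densities. Sections 7 and 8 prove the lower bound, and the appendices contain the remaining proofs. We do not address adaptation to unknown smoothness, or protocols in which a machine speaks more than once.

### 1.3. Notation

We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms. The positive semidefinite order is $\preceq$. We put $[d]=\{1,\dots,d\}$ and $\operatorname{av}_Bx=|B|^{-1}\sum_{i\in B}x_i$. Total variation distance, Kullback–Leibler divergence and mutual information are denoted by $\mathrm{TV}$, $\mathrm{KL}$ and $I(\cdot\,;\cdot)$. The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, may change from line to line and never depend on $m,n,d,b$.

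## 2. Problem formulation and setting

Let $m,n,b\ge1$ and $d\ge2$ be integers, and let $U$ be a random variable independent of the data. Machine $j$ produces a transcript $Y^j$ taking at most $2^b$ values. We consider three classes of protocols, each described by Markov kernels $K^j$.

- In a *private coin* protocol, $Y^j\sim K^j(\cdot\mid X^j)$.
- In a *public coin* protocol, $Y^j\sim K^j(\cdot\mid X^j,U)$.
- In a *sequential* protocol, $Y^j\sim K^j(\cdot\mid X^j,U,Y^{<j})$, where $Y^{<j}=(Y^1,\dots,Y^{j-1})$.

The central machine computes a test $T\in\{0,1\}$ from $Y=(Y^1,\dots,Y^m)$ and $U$. We denote the classes by $\mathcal T_{\rm priv}\subset\mathcal T_{\rm pub}\subset\mathcal T_{\rm seq}$, and $\star$ stands for any of the three subscripts. With $H_\rho=\{p:\|p-u\|_1\ge\rho\}$, the risk of a test is
$$\mathcal R(H_\rho,T)=\mathbb P_u(T=1)+\sup_{p\in H_\rho}\mathbb P_p(T=0).$$
A supremum over the empty set is zero.

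## 3. Minimax upper and lower bounds in the multinomial model

Let $\lambda=n/d$ be the expected count of a cell at one machine. Put
$$L_0=\log(e+1/\lambda),\qquad L=b\wedge\log(e+d/b),\qquad \psi(\ell)=\frac{\ell}{\log^2(e+\ell/\lambda)}.$$
The two effective budgets are
$$k_1=d\wedge2^b\wedge\frac b\lambda\Big(\lambda+\frac1{L_0}+\psi(L)\Big),\qquad k_2=d\wedge2^b\wedge\frac b\lambda\Big(\lambda+\frac1{L_0}\Big).$$
For $n\ge2$ define
$$r_{\rm priv}=\frac{\sqrt d}{mn}\Big(\frac d{k_1}\wedge\sqrt m\Big),\qquad r_{\rm pub}=\frac{\sqrt d}{mn}\Big(\sqrt{\frac d{k_2}}\wedge\sqrt m\Big),\qquad r_{\rm seq}=\frac{\sqrt d}{mn}\Big(\sqrt{\frac d{k_1}}\wedge\sqrt m\Big). \tag{3.1}$$
For $n=1$ we use the same formulas without the minimum with $\sqrt m$.

**Theorem 3.1 (Lower bound).** *For every $\alpha\in(0,1)$ there is $c_\alpha>0$ such that, for all $m,n,d,b$ and each class $\star$,*
$$\rho^2\le c_\alpha(1\wedge r_\star)\quad\Longrightarrow\quad\inf_{T\in\mathcal T_\star}\mathcal R(H_\rho,T)\ge1-\alpha .$$

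**Theorem 3.2 (Upper bound).** *For every $\alpha\in(0,1)$ there is $C_\alpha$ such that, for all $m,n,d,b$ and each class $\star$,*
$$\rho^2\ge C_\alpha r_\star\quad\Longrightarrow\quad\inf_{T\in\mathcal T_\star}\mathcal R(H_\rho,T)\le\alpha .$$

Since $\psi(\ell)\le\ell/L_0^2$ for $\ell\ge1$, we have, for any $C>0$,
$$L\le C(L_0\vee\lambda)\quad\Longrightarrow\quad k_2\le k_1\le(1+C)k_2. \tag{3.2}$$
The table gives the orders of the effective budgets in the main regimes, for fixed $\eta>0$ and large $d$.

| Regime | $k_1$ | $k_2$ |
|---|---|---|
| $n\le d^{1-\eta}$, $\ 2^b\le d/n$ | $2^b$ | $2^b$ |
| $n\le d^{1-\eta}$, $\ 2^b>d/n$ | $d\wedge\frac{bd}{n\log d}$ | $d\wedge\frac{bd}{n\log d}$ |
| $n=d$, $\ \log d\le b\le\sqrt d$ | $\frac{b\log d}{(\log\log d)^2}$ | $b$ |
| $n\ge d\log d$ | $d\wedge b$ | $d\wedge b$ |

For $n=1$ we recover the rates of [2, 3, 4]. The last row gives the Gaussian rates of [1]. The condition $n\gg m^2d^2\log^2d$ of [11] can therefore be replaced by $n\gtrsim d\log d$, whatever the number of machines. In the third row, with $m\ge d$, interaction lowers the squared rate by a factor of order $\sqrt{\log d}/\log\log d$.

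**Remark 3.3.** For any null $p_0$ on $[d]$, Goldreich [19] gives a randomized map $[d]\to[6d]$ that sends $p_0$ to the uniform distribution and shrinks $\ell_1$-distances from $p_0$ by at most a constant factor. Each machine can apply it to its own observations. Multiplying $d$ by a constant changes $r_\star$ by at most a constant factor, so Theorem 3.2 holds for every simple null.

## 4. Distributed testing protocols achieving the lower bound

We may assume $\rho\le2$. Write $\Delta=p-u$, $\chi^2=d|\Delta|^2$ and $x_i=(1-dp_i)_+\in[0,1]$. Every $p\in H_\rho$ satisfies
$$\chi\ge\rho,\qquad\operatorname{av}_{[d]}x\ge\rho/2,\qquad\operatorname{av}_{[d]}x^2\le\chi^2. \tag{4.1}$$
The bound $1\wedge y\ge y/(1+y)$ and the Cauchy–Schwarz inequality give, for $a>0$,
$$\operatorname{av}_B(1\wedge ax)^2\ge\frac{a^2(\operatorname{av}_Bx)^2}{1+a^2\operatorname{av}_Bx^2}. \tag{4.2}$$

We say that a test *detects* a set of alternatives if both error probabilities can be brought below any prescribed level by a choice of constants depending only on that level. Below, $\delta>0$ is a small constant of this kind, and $C_\alpha$ is always chosen last. A bounded number of tests can be run on disjoint groups of machines, rejecting if any of them rejects. This changes $m$ by a constant factor only, so a set of alternatives that has been detected can be discarded.

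The next three lemmas are proved in Appendix A.

**Lemma 4.1.** *Suppose the central machine has two independent copies of a random vector with mean $g=g(p)\ge0$ and covariance $\preceq\operatorname{diag}(g)/M$. Let $g^0=g(u)$. Then it detects*
$$|g-g^0|^2\ge C\big(|g^0|/M+1/M^2\big).$$
*In particular, $m\ge 2$ independent bits with null mean $\beta_0$ detect a change in mean of size $C(\sqrt{\beta_0/m}+1/m)$.*

**Lemma 4.2.** *Let $Z_\nu$ denote either the family $\mathrm{Poi}(\nu)$ or the family $\mathrm{Bin}(M,\nu/M)$. Let $\mu>0$ be a value of the parameter and $a=\sqrt{1+\mu}$. There is a nondecreasing $f:\mathbb N_0\to[0,1]$ such that $G(\nu)=\mathbb Ef(Z_\nu)$ satisfies*
$$\tfrac1{40}(1\wedge\mu)\le G(\mu)\le1\wedge\mu,\qquad|G(\nu)-G(\mu)|\ge\tfrac1{20}\big(1\wedge|\nu-\mu|/a\big),$$
*and*
$$G(\mu)-G((1-x)\mu)\ge\tfrac1{40}G(\mu)(1\wedge ax),\qquad0\le x\le1. \tag{4.3}$$

**Lemma 4.3.** *The following hold with one bit per machine.*

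*(a) If $n\ge2\vee\sqrt d/10$, a single machine detects $\chi^2\ge C\sqrt d/n$.*

*(b) If $m\ge C$ and $B\subset[d]$ is fixed, a private coin test detects*
$$|p(B)-u(B)|\ge C\Big(\sqrt{u(B)/(mn)}+1/(mn)\Big).$$

*(c) If $m\ge C$, a public coin test detects $\chi^2\ge Cd/(mn)$.*

We may assume that $d$ and $m$ exceed any given constant. If $d$ is bounded, all rates are of order $1/(mn)$, and the machines can split each cell at random into a constant number of subcells. If $m$ is bounded, then $4\ge\rho^2\gtrsim C_\alpha\sqrt d/n$, and Lemma 4.3(a) applies.

### 4.1. Low total budget: construction of $T_{\rm I}$

Let $Z$ be the number of pairs of equal observations at a machine, and let $\sigma=n/\sqrt d$. If $\sigma\le1/10$, the machine sends $\mathbf 1\{Z>0\}$. Otherwise it sends a Bernoulli variable with mean
$$\tfrac12+\tfrac12\sin\big(\omega(Z-z_0)\big),\qquad z_0=\tbinom{n-2}2/d,\quad\omega=c/\sigma,$$
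and we also run the test of Lemma 4.3(a). The central machine applies Lemma 4.1 to the bits. The sine is used because its expectation can be controlled even when the bias is very small.

**Lemma 4.4.** *If $n\ge2$ and $\rho^2\ge C\sqrt d/(n\sqrt m)$, the private coin test $T_{\rm I}$ detects $H_\rho$.*

The proof is in Appendix A. It remains to attain the first term of each minimum in (3.1).

### 4.2. Transcripts for a block of cells

In the remaining tests each machine is responsible for a *block* of at most $w$ cells. A *design* specifies $w$ and the transcript. To each design we attach a number $\kappa\lesssim\lambda$, which measures the information retained per cell. We construct two designs:
$$\text{Design 1: }\ w\kappa\gtrsim\lambda k_1;\qquad\qquad\text{Design 2: }\ \kappa\asymp\lambda,\ \ w\gtrsim k_2. \tag{4.4}$$
In particular, $w\gtrsim k_1$ in Design 1.

**The sparse case, $n\le d^{3/4}$.** Put
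$$t=1\vee\Big(n\wedge\Big\lfloor\frac b{\lceil\log_2(d+1)\rceil}\Big\rfloor\Big),\qquad n'=\lfloor n/t\rfloor,\qquad w=\lfloor d/n'\rfloor\wedge(2^b-1),\qquad\kappa=\lambda .$$
The machine forms $t$ batches of $n'$ observations. For each batch it reports the first observation that falls in its block, or that there is none. There are at most $(w+1)^t\le2^b$ transcripts. Here $L_0\asymp\log d$, so by (3.2)
$$w\gtrsim d\wedge2^b\wedge\frac b{\lambda\log d}\asymp k_2\asymp k_1.$$
This transcript serves for both designs.

**The dense case, $n>d^{3/4}$.** We first run two preliminary tests. One is the test of Lemma 4.3(a). The other is the test of Section 4.4 with one observation and one bit per machine, which uses only the sparse case and detects $\|\Delta\|_1^2\ge Cd^{3/2}/m$. As $\chi^2\le d\|\Delta\|_1^2$, we may therefore assume that
$$\chi^2\le C\sqrt d/n\qquad\text{and}\qquad\chi^2\le Cd^{5/2}/m. \tag{4.5}$$

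Each machine draws $n'\sim\mathrm{Poi}(n/2)$ and uses its first $n'$ observations, adding artificial uniform ones if $n'>n$. Under the null this produces an exact Poisson sample. Under (4.5), the Kullback–Leibler divergence of exact Poisson sampling at all machines from this scheme is at most
$$m\chi^2\,\mathbb E(n'-n)_+\le m\chi^2\,\mathbb E2^{n'-n}\le Cd^{5/2}e^{-n/6}.$$
This is negligible for large $d$. We therefore treat the counts $N_i$ of a machine as independent $\mathrm{Poi}(\mu dp_i)$ variables, where $\mu=\lambda/2$.

The machine *flags* each cell $i$ independently with probability $f(N_i)$. It scans its block in increasing order and sends the set of the first $t$ flagged cells, or all of them if there are fewer. Write $G(\nu)=\mathbb Ef(\mathrm{Poi}(\nu))$, $q=G(\mu)$ and $g_i=G(\mu dp_i)$.

**Lemma 4.5.** *For each design one can choose a nondecreasing $f$, positive integers $t$ and $w\le d$, and $a>0$ such that:*

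1. *$\sum_{i\le t}\binom wi\le2^b$, and either $t\ge w$ or $t\ge4wq$;*
2. *(4.3) holds, and $a^2\lesssim(1+\lambda)\log^2d$;*
3. *$\kappa=qa^2$ satisfies $\kappa\lesssim\lambda$ and (4.4).*

*Proof.* For Design 2 take $f$ and $a$ from Lemma 4.2, so that $\kappa\asymp\lambda$ and $q\le\lambda/2$. If $\lambda\ge1/2$, take $t=w=b\wedge d$. Otherwise take
$$t=1\vee\lfloor b/(4L_0)\rfloor,\qquad w=d\wedge(2^b-1)\wedge\lfloor t/(2\lambda)\rfloor .$$
The number of transcripts is $w+1\le2^b$ if $t=1$. If $t>1$, it is at most $(e/(2\lambda))^t\le e^{2tL_0}\le2^b$. In all cases $w\gtrsim k_2$.

Let $C_0$ be a large absolute constant. If $k_1\le(1+C_0)k_2$, Design 2 also serves as Design 1. Otherwise $L>C_0(L_0\vee\lambda)$ by (3.2). Since $k_1\le k_2+b\psi(L)/\lambda$, we also have $b\psi(L)\ge\lambda k_1/2$. Put
$$h=\Big\lceil\frac L{8\log(e+L/\lambda)}\Big\rceil,\qquad a=h/2,\qquad q=e^{-L/4}.$$
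For large $C_0$ we have $2\mu\le h\le L/2$ and
$$-\log\mathbb P(\mathrm{Poi}(\mu)=h)\le\mu+h\log(h/\mu)\le\mu+L/8+\log L+L_0\le L/4.$$
Hence there is a multiple $f\le1$ of $\mathbf 1\{\cdot\ge h\}$ with $G(\mu)=q$.

For $N\sim\mathrm{Poi}(\nu)$ with $0<\nu\le\mu$, comparison with a geometric series gives
$$\frac{\nu G'(\nu)}{G(\nu)}=\frac{h\,\mathbb P(N=h)}{\mathbb P(N\ge h)}\ge h-\nu\ge a.$$
So $G((1-x)\mu)\le q(1-x)^a\le qe^{-ax}$, which implies (4.3).

Take $t=\lfloor b/L\rfloor\ge1$ and $w=\lfloor t/(4q)\rfloor\ge t$. There are at most $(ew/t)^t\le e^{tL/4}\le2^b$ transcripts. Since $L$ is large we have $b\le d$, and so $w\le be^L/4\le(eb+d)/4\le d$. Finally,
$$\kappa\le L^2e^{-L/4}\lesssim e^{-L_0}\le\lambda,\qquad w\kappa\gtrsim ta^2\gtrsim b\psi(L)\gtrsim\lambda k_1.\qquad\square$$

We record three consequences. First, by (4.5) and $n>d^{3/4}$, for large $d$ we have
$$a^2\chi^2\le1. \tag{4.6}$$

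Second, call a transcript *complete* if the scan reaches the last cell of the block. Under the null this has probability at least $3/4$, by Markov's inequality.

Third, the transcript reveals the flags of exactly those cells that the scan reaches, and whether a cell is reached depends only on earlier flags. We may therefore generate the revealed flags of cell $i$ by reading successive entries of an infinite i.i.d. $\mathrm{Ber}(g_i)$ sequence, with independent sequences for different cells. We call these sequences the *stacks*.

The next lemma covers both the sparse and the dense case.

**Lemma 4.6.** *Let $B$ be a union of $J$ disjoint blocks, each assigned $4M$ machines. Suppose that $M\ge C\log(2J)$ and*
$$M\kappa\sqrt{|B|}\,\rho^2\ge C.$$
*Then a private coin test detects all $p\in H_\rho$ with $\operatorname{av}_Bx\ge\rho/4$ and $\operatorname{av}_Bx^2\le\chi^2/\delta$ that, in the dense case, also satisfy (4.5).*

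*Proof.* In the dense case, reject if some block has fewer than $2M$ complete transcripts. By Hoeffding's inequality this has null probability at most $Je^{-M/2}$. Otherwise the first $2M$ entries of every stack are known. It thus suffices to analyse a test based on those entries. They give two independent averages as in Lemma 4.1, with parameter $M'=M$. By (4.2), (4.3) and (4.6),
$$|g^0|\le q\sqrt{|B|},\qquad|g-g^0|^2\gtrsim q^2a^2|B|\rho^2,\qquad a\rho\le2. \tag{4.7}$$

In the sparse case put $q=n'/d$ and $a=1$. Consider one block, with mass $y$ under $p$ and mass $y_0\le1/n'$ under $u$. Let $F(y)=1-(1-y)^{n'}$ and $\gamma(y)=F(y)/y$. A batch reports cell $i$ with probability $g_i=p_i\gamma(y)$. The function $\gamma$ is nonincreasing, and on $[0,y_0]$ both $\gamma$ and $F'$ lie in $[n'/e,n']$.

Let $E=\sum_i|g_i-g_i^0|$, where sums run over the block. If $y\ge y_0$, then $E\ge\gamma(y_0)\sum_ix_i/d$. If $y<y_0$, then $E\ge F(y_0)-F(y)\ge n'(y_0-y)/e$, and therefore
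$$\gamma(y_0)\sum_i|\Delta_i|\le E+y\big(\gamma(y)-\gamma(y_0)\big)\le E+n'(y_0-y)\le(1+e)E .$$
In both cases $E\gtrsim q\sum_ix_i$. Summing over blocks and using Cauchy–Schwarz gives (4.7) again. The indicator vector of a report has covariance $\preceq\operatorname{diag}(g)$, so Lemma 4.1 applies with parameter $M'=2Mt$.

In either case $M'qa^2\asymp M\kappa$. Put $v=M'q\sqrt{|B|}$. The assumption says that $va^2\rho^2$ is large, and in particular $v\ge1$. By (4.7), $M'^2|g-g^0|^2\gtrsim v^2a^2\rho^2$, which is a large multiple of $v+1$. This is the condition of Lemma 4.1. $\square$

### 4.3. Public coin: construction of $T_{\rm II}$

Let $\rho^2\ge C_\alpha d/(mn\sqrt{k_2})$ and use Design 2. By Lemma 4.3(c) we may assume that
$$\chi^2\le Cd/(mn). \tag{4.8}$$
Use the public coin to draw a uniformly random set $B$ of $w$ cells, and assign all machines to it.

By (4.1), $\operatorname{av}_Bx$ has mean at least $\rho/2$ and variance at most $\chi^2/w\lesssim\rho^2/C_\alpha$. Also $\mathbb E\operatorname{av}_Bx^2\le\chi^2$. Hence the two conditions on averages in Lemma 4.6 hold with probability at least $1-2\delta$. Since $M\kappa\sqrt w\rho^2\gtrsim m\lambda\sqrt{k_2}\rho^2\ge C_\alpha$, the lemma applies.

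### 4.4. Private coin: construction of $T_{\rm III}$

Let $\rho^2\ge C_\alpha d^{3/2}/(mnk_1)$ and use Design 1. Partition $B=[d]$ into $J=\lceil d/w\rceil\lesssim d/k_1$ blocks and take $M=\lfloor m/(4J)\rfloor$.

If $n\ge2$ we may assume $m\ge C(d/k_1)^2$, since otherwise $T_{\rm I}$ suffices. If $n=1$, then $\rho\le2$ gives $m\ge C_\alpha d^{3/2}/(4k_1)$. In both cases $M$ is a large multiple of $\log(2J)$. Moreover
$$M\kappa\sqrt d\rho^2\gtrsim m\lambda k_1\rho^2/\sqrt d\ge C_\alpha,$$
so Lemma 4.6 applies by (4.1).

### 4.5. Sequential interaction: construction of $T_{\rm IV}$

Let $\rho^2\ge C_\alpha d/(mn\sqrt{k_1})$. In the sparse case $k_1\asymp k_2$, and $T_{\rm II}$ suffices. In the dense case $T_{\rm I}$ suffices if $m\le Cd/k_1$. So assume the dense case, $m>Cd/k_1$, and (4.8). The test first selects a set of cells that seem too heavy, and then checks the mass of this set on fresh data.

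*First stage.* Use Design 1, with $J=\lceil d/w\rceil$ blocks and $M=\lfloor\delta m/(4J)\rfloor\ge1$. Assign successive machines to the first block until it has $M$ complete transcripts, then move to the second block, and so on. Reject if $m/2$ machines do not suffice. Under the null the expected number needed is at most $4MJ/3$, so this has probability at most $\delta$.

Otherwise the sum $Z_i\sim\mathrm{Bin}(M,g_i)$ of the first $M$ entries of each stack is known. As before, it suffices to analyse these independent sums. Let $f_1$ be the function of Lemma 4.2 for this binomial family, at parameter value $Mq$. Using the public coin, place each cell $i$ in a set $S$ independently with probability $f_1(Z_i)$.

Let $h_i=\mathbb P(i\in S)$, let $q'\asymp1\wedge Mq$ be its null value, and put $a'=a\sqrt{1+Mq}$. If $\Delta_i\ge0$, then $h_i\ge q'$. If $\Delta_i<0$, two applications of (4.3) give $q'-h_i\gtrsim q'(1\wedge a'x_i)$. By (4.4), (4.6) and (4.8),
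$$q'a'^2\asymp M\kappa\gtrsim m\lambda k_1/d,\qquad a'^2\chi^2\le1+M\kappa\chi^2\lesssim1. \tag{4.9}$$

The excess mass $p(S)-u(S)=\sum_i\Delta_i\mathbf 1\{i\in S\}$ stochastically dominates the same sum with inclusion probabilities $h_i\wedge q'$. The latter sum has variance at most $q'|\Delta|^2\lesssim q'/(mn)$. Since $\sum_i\Delta_i=0$, its mean is
$$\frac1d\sum_ix_i(q'-h_i)\gtrsim\frac{q'}{a'}\operatorname{av}_{[d]}(1\wedge a'x)^2\gtrsim q'a'\rho^2\gtrsim C_\alpha\sqrt{\frac{q'}{mn}},$$
by (4.2) and (4.9). By Chebyshev's inequality, $p(S)-u(S)\gtrsim C_\alpha\sqrt{q'/(mn)}$ with probability at least $1-\delta$.

*Second stage.* Reject if $u(S)>q'/\delta$, which has null probability at most $\delta$. Otherwise the remaining machines apply Lemma 4.3(b) to $S$. To verify its condition, it remains to check that $q'mn\gtrsim1$. By (4.9), $Mq\gtrsim\lambda/a^2$. Moreover $n\lambda/a^2\gtrsim1$, by Lemma 4.5 and $n>d^{3/4}$. Hence $q'n\gtrsim1$.

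This completes the proof of Theorem 3.2. $\square$

## 5. A sketch of proof for the testing lower bound

Let $D=\lfloor d/2\rfloor$. For $\theta\in[-1/2,1/2]^D$ define
$$p_\theta(2i-1)=\frac{1+\theta_i}d,\qquad p_\theta(2i)=\frac{1-\theta_i}d,$$
with $p_\theta(d)=1/d$ if $d$ is odd. We write $\mathbb P_\theta$ for $\mathbb P_{p_\theta}$, and set
$$\Theta_\varepsilon=\{\theta:\|\theta\|_\infty\le\varepsilon,\ \|\theta\|_1\ge\varepsilon D/100\}.$$

Let $K$ be a kernel from $[d]^n$ to a finite set. Denote by $\mathcal I_K(\theta)$ the Fisher information matrix for $\theta$ of its output, when the input has law $p_\theta^{\otimes n}$. For an arbitrary class $\mathcal K$ of such kernels put
$$F_1=\sup_{K\in\mathcal K,\,\theta}\operatorname{Tr}\mathcal I_K(\theta),\qquad F_2=\sup_{K\in\mathcal K,\,\theta}\|\mathcal I_K(\theta)\|_F,$$
and
$$\beta_{\rm priv}=\frac{\sqrt d}{mF_1},\qquad\beta_{\rm pub}=\frac1{mF_2},\qquad\beta_{\rm seq}=\frac1{m\sqrt{\lambda F_1}}.$$

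**Theorem 5.1.** *For every $\alpha\in(0,1)$ there are $c,d_0>0$ such that the following holds for every class $\mathcal K$. If $d\ge d_0$ and*
$$\varepsilon^2\le c\,\Big(1\wedge\sqrt{\frac d{mn(n-1)}}\wedge\beta_\star\Big),$$
*then every protocol of type $\star$ that uses only kernels from $\mathcal K$ satisfies*
$$\mathbb P_0(T=1)+\sup_{\theta\in\Theta_\varepsilon}\mathbb P_\theta(T=0)\ge1-\alpha. \tag{5.1}$$

**Lemma 5.2.** *For the class of kernels with at most $2^b$ outputs, $F_1\lesssim\lambda k_1$ and $F_2\lesssim\lambda\sqrt{k_2}$.*

Together these give (5.1) for $b$-bit protocols whenever $\varepsilon^2\le c(1\wedge r_\star)$ and $d\ge d_0$. The same holds for $d<d_0$. Indeed, then $r_\star\le d_0^{3/2}/(mn)$, and for $\theta=(\varepsilon,\dots,\varepsilon)$ the full data have divergence at most $mn\varepsilon^2$ from the null. Since $\|p_\theta-u\|_1\ge\varepsilon/150$ on $\Theta_\varepsilon$, Theorem 3.1 follows.

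The difficulty in Theorem 5.1 is that $n\varepsilon^2$ may be large, so the likelihood ratio of a single machine is far from linear in $\theta$. We reveal the transcripts one at a time and linearize only after averaging over the current posterior. The noninteractive case then has three steps.

1. While the posterior density is at most $e^{\sqrt D}$ relative to the prior, all nonlinear terms together are no larger, up to a constant, than the collision term.
2. We switch the signal off when this density bound fails. This happens with small probability.
3. The linear terms are summed by a maximal inequality and Gaussian interpolation. This step keeps the matrix structure of the Fisher information, which is what separates private from public coins.

## 6. Nonparametric testing of a density

Now let the observations have a density $f$ on $[0,1]$. We test $f\equiv1$ against
$$H^{s,R}_\rho=\{f:\ \|f-1\|_{L_1}\ge\rho,\ \|f-1\|_{\mathcal H^s}\le R\},$$
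where $\mathcal H^s$ is the $L_2$-Sobolev space of order $s>0$. Write $r_\star(d)$ for the rate (3.1) as a function of $d$.

**Theorem 6.1.** *Let $d_*$ be the smallest $d\in\{2,4,8,\dots\}$ with $r_\star(d)\ge d^{-2s}$, and put $\rho_*=d_*^{-s}$. For every $\alpha\in(0,1)$ there are $c,C>0$, depending only on $\alpha,s,R$, such that for all $m,n,b$,*
$$\inf_{T\in\mathcal T_\star}\mathcal R(H^{s,R}_{c\rho_*},T)\ge1-\alpha,\qquad\inf_{T\in\mathcal T_\star}\mathcal R(H^{s,R}_{C\rho_*},T)\le\alpha .$$

The proof is in Appendix B. To read off the exponents, let $N=mn$ and $R_\gamma(y)=y^{-2s/(2s+\gamma)}$. Up to logarithmic factors, both $d/k_1$ and $d/k_2$ equal $1\vee d2^{-b}\vee\frac{d\wedge n}b$. Thus for $n\ge2$, up to powers of $\log N$, the public coin and sequential rates are
$$\rho_*^2\approx R_{1/2}\big(\tfrac N{\sqrt m}\big)\wedge\Big[R_{1/2}(N)\vee R_1(N2^{b/2})\vee\big\{R_1(N\sqrt b)\wedge R_{1/2}(N\sqrt{b/n})\big\}\Big],$$
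and the private coin rate is
$$\rho_*^2\approx R_{1/2}\big(\tfrac N{\sqrt m}\big)\wedge\Big[R_{1/2}(N)\vee R_{3/2}(N2^b)\vee\big\{R_{3/2}(Nb)\wedge R_{1/2}(Nb/n)\big\}\Big].$$

The white noise rates of [1], stated there for $L_2$-separation, are obtained by deleting the terms that contain $2^b$ or $b/n$. They agree with ours up to constants when $n\ge d_*\log d_*$. Otherwise the exponents can differ. For example, take $s=1$, $n=N^{1/5}$ and $b=\lceil\log_2N\rceil$. The squared rates for densities are then $N^{-18/25}$ with a public coin and $N^{-16/25}$ without, up to logarithms. The white noise formulas give $N^{-2/3}$ and $N^{-4/7}$.

## 7. Proof of the testing lower bound (Theorem 5.1)

We may assume that $D\ge8$, $\varepsilon\le1/2$ and $n\varepsilon^2\le\sqrt D/2$. We discard outputs of null probability zero. The remaining outputs have positive probability for every $\theta$. Put
$$\gamma=mn(n-1)\varepsilon^4/D,$$
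which is small by assumption.

We use the following facts about a standard Gaussian vector $g$ in $\mathbb R^D$ and Lipschitz functions $F,G$; see [20, 21, 22].

- *Concentration.* If $F$ is $\ell$-Lipschitz, then $\mathbb Ee^{F(g)-\mathbb EF(g)}\le e^{\ell^2/2}$ and $\operatorname{Var}F(g)\le\ell^2$.
- *Logarithmic Sobolev inequality.* If $F>0$, then $\mathbb E[F\log(F/\mathbb EF)]\le\frac12\mathbb E[|\nabla F|^2/F]$.
- *Covariance identity.* We have $\operatorname{Cov}(F(g),G(g))=\int_0^1\mathbb E\langle\nabla F(g_s),\nabla G(g)\rangle\,ds$, where $g_s=sg+\sqrt{1-s^2}\,g'$ and $g'$ is an independent copy of $g$.
- *Šidák's inequality.* A centered Gaussian vector $\xi$ satisfies $\mathbb P(\|\xi\|_\infty\le t)\ge\prod_i\mathbb P(|\xi_i|\le t)$.

### 7.1. The prior

Let $V\subset\mathbb R^D$ be a subspace of dimension at least $D/2$, with orthogonal projection $P$. Let $\Phi(g)$ be the point of $V\cap[-1,1]^D$ nearest to $g/3$. The map $\Phi$ is odd and $1$-Lipschitz. Let $\pi$ be the law of $z=\Phi(g)$, and let $\mathbb P_\pi$ be the joint law of $z$, data and transcripts when $\theta=\varepsilon z$.

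**Lemma 7.1.** *We have $\pi(\varepsilon z\notin\Theta_\varepsilon)\le e^{-D/450}$.*

*Proof.* Let $F(g)$ be the distance from $Pg$ to $V\cap[-3,3]^D$. By Šidák's inequality, $\mathbb P(F=0)\ge0.997^D\ge e^{-D/200}$. By concentration, $\mathbb P(F=0)\le e^{-(\mathbb EF)^2/2}$. Hence $\mathbb EF\le\sqrt D/10$.

Since $3|z|\ge|Pg|-F(g)$ and $\mathbb E|Pg|\ge\sqrt{D/2-1}$, we get $\mathbb E|z|\ge\sqrt D/6$. By concentration, $|z|\ge\sqrt D/10$ outside an event of probability at most $e^{-D/450}$. Finally, $\|z\|_1\ge|z|^2$. $\square$

Since $\int e^{\langle v,z\rangle}d\pi\le e^{|v|^2/2}$, the variational formula for $\mathrm{KL}$ gives, for every probability measure $\nu$,
$$\Big|\int z\,d\nu\Big|^2\le2\,\mathrm{KL}(\nu\|\pi). \tag{7.1}$$

Next, let $Y$ be any finite-valued randomized statistic, with Fisher information $\mathcal I_Y(\theta)$. Apply the logarithmic Sobolev inequality to $g\mapsto\mathbb P_{\varepsilon\Phi(g)}(Y=y)$ and sum over $y$. This gives
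$$I(z;Y)\le\tfrac12\varepsilon^2\sup_\theta\operatorname{Tr}\mathcal I_Y(\theta). \tag{7.2}$$

By Lemma 7.1, it suffices to show that $\mathrm{TV}(\mathbb P^Y_\pi,\mathbb P^Y_0)$ is small. For public coin and sequential protocols we take $V=\mathbb R^D$. The prior then does not depend on the protocol, so we may condition on $U$.

### 7.2. Sequential protocols

Fisher information adds over successive conditional laws, so (7.2) gives $I(z;Y)\le m\varepsilon^2F_1/2$. Also $\mathrm{KL}(p_\theta\|u)\le|\theta|^2/D$, so each further observation adds at most $\varepsilon^2$ to the mutual information.

Put $\mu_{jt}=\mathbb E_\pi[z\mid Y^{<j},X^j_1,\dots,X^j_{t-1}]$. By (7.1),
$$\mathbb E_\pi|\mu_{jt}|^2\le m\varepsilon^2F_1+2(t-1)\varepsilon^2.$$
Because $p_\theta$ is affine in $\theta$, the law of $X^j_t$ under the same conditioning is $p_{\varepsilon\mu_{jt}}$. The chain rule and data processing now yield
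$$\mathrm{KL}(\mathbb P^Y_\pi\|\mathbb P^Y_0)\le\sum_j\mathbb E_\pi\mathrm{KL}\big(\mathbb P_\pi^{X^j\mid Y^{<j}}\big\|u^{\otimes n}\big)\le\frac{\varepsilon^2}D\sum_{j,t}\mathbb E_\pi|\mu_{jt}|^2\le\frac{m^2n\varepsilon^4F_1}D+\gamma .$$
This is small when $\varepsilon^2\le c\beta_{\rm seq}$. Pinsker's inequality finishes the sequential case.

### 7.3. Linearization under a posterior

**Lemma 7.2.** *Let $\nu\le e^{\sqrt D}\pi$ be a measure of total mass at most one. Then $|\int z\,d\nu|^2\le4\sqrt D$ and*
$$\iint e^{|\langle z,z'\rangle|/\sqrt D}\,d\nu(z)\,d\nu(z')\le C.$$

*Proof.* Add a multiple of $\pi$ to make $\nu$ a probability measure. This leaves $\int z\,d\nu$ unchanged and increases the double integral. We now have $\nu\le e^\Lambda\pi$ with $\Lambda=2\sqrt D$, so the first claim follows from (7.1).

For $|v|\le1$ let $\phi(v)=\log\int e^{\langle v,z\rangle}d\nu$, and let $\nu_v$ be the corresponding exponential tilt of $\nu$. Its mean is $\nabla\phi(v)$. Put $A=\sup_{|v|\le1}|\nabla\phi(v)|<\infty$. By convexity of $\phi$,
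$$\mathrm{KL}(\nu_v\|\pi)\le\Lambda+\langle v,\nabla\phi(v)\rangle-\phi(v)\le\Lambda+\langle v,\nabla\phi(v)-\nabla\phi(0)\rangle\le\Lambda+2A.$$
By (7.1), $A^2\le2\Lambda+4A$. Therefore $A^2\le4\Lambda+16\le24\sqrt D$.

It follows that $h(z')=\phi(\pm z'/\sqrt D)$ has squared Lipschitz constant at most $24/\sqrt D$ on the ball $|z'|\le\sqrt D$, which supports $\pi$. By Jensen's inequality and Fubini's theorem, $\int h\,d\pi\le\log\int e^hd\pi\le1/2$. Concentration now gives
$$\int e^hd\nu\le\Big(\int e^{\Lambda h}d\nu\Big)^{1/\Lambda}\le e\Big(\int e^{\Lambda h}d\pi\Big)^{1/\Lambda}\le e^{1+1/2+24}.$$
Adding the bounds for the two signs proves the second claim. $\square$

**Lemma 7.3.** *Let $\nu$ be as in Lemma 7.2, with total mass $\bar\nu$, and let $\mu=\int z\,d\nu$. Let $Q_\nu$ be the output law of a kernel $K$ when the input has law $\int p_{\varepsilon z}^{\otimes n}d\nu+(1-\bar\nu)u^{\otimes n}$, and let $Q_0$ be the null output law. Then*
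$$\mathrm{KL}(Q_\nu\|Q_0)\le2\varepsilon^2\mu^\top\mathcal I_K(0)\mu+C\gamma/m,\qquad\varepsilon^2\mu^\top\mathcal I_K(0)\mu\le2.$$

*Proof.* Write $p_\theta(x)/u(x)=1+\langle\theta,\mathsf e(x)\rangle$. Under $u$, the vector $\mathsf e(X)$ has mean zero and covariance $(2/d)I_D$. The likelihood ratio of the input equals $1+\varepsilon\langle\mu,S\rangle+R$. Here $S=\sum_t\mathsf e(X_t)$ is the score at zero, and $R$ collects the products over two or more observations.

Products over different sets of observations are orthogonal. By Lemma 7.2 and $n\varepsilon^2\le\sqrt D/2$,
$$\mathbb E_0R^2=\sum_{l\ge2}\binom nl\Big(\frac{2\varepsilon^2}d\Big)^l\iint\langle z,z'\rangle^l\,d\nu\,d\nu\le C\sum_{l\ge2}n(n-1)n^{l-2}\Big(\frac{\varepsilon^2}{\sqrt D}\Big)^l\lesssim\frac\gamma m.$$
The divergence $\mathrm{KL}(Q_\nu\|Q_0)$ is at most the chi-square divergence. The latter is the null second moment of the conditional expectation of $\varepsilon\langle\mu,S\rangle+R$ given the output. This gives the first bound. The second follows from $\mathcal I_K(0)\preceq(n/D)I_D$ and $|\mu|^2\le4\sqrt D$. $\square$

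### 7.4. Private and public coin protocols

Fix kernels $K^1,\dots,K^m$ and put
$$\mathcal I_j=P\,\mathcal I_{K^j}(0)P,\qquad\mathcal I=\sum_j\mathcal I_j,\qquad\Gamma=\big(\|\mathcal I\|\,mF_1\big)\wedge\big(\|\mathcal I\|_F\,mF_2\big).$$
Let $\eta=\varepsilon\sqrt{\|\mathcal I\|}+\varepsilon^2\sqrt\Gamma$. We show that
$$\mathrm{TV}(\mathbb P^Y_\pi,\mathbb P^Y_0)\lesssim\frac{1+m\varepsilon^2F_1+\gamma}{\sqrt D}+\eta+\sqrt{\eta+\gamma}. \tag{7.3}$$

*Step 1: a stopped alternative.* We define a law $\mathbb Q$ for $(z,Y)$ recursively, starting from $z\sim\pi$ and $W_0=0$. Suppose the law of $(z,Y^{<j})$ has been defined. For $i<j$, let $\mathscr L_i$ be the posterior density of $z$ given $Y^1,\dots,Y^i$ under $\mathbb Q$, relative to $\pi$. Set
$$A_j=\mathbf 1\Big\{\max_{i<j}\mathscr L_i\le e^{\sqrt D},\ W_{j-1}\le1\Big\},\qquad\mu_j=\mathbb E_{\mathbb Q}[A_jz\mid Y^{<j}],\qquad W_j=W_{j-1}+\varepsilon^2\mu_j^\top\mathcal I_j\mu_j .$$
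Then generate $Y^j$ by applying $K^j$ to a fresh sample from $p_{\varepsilon A_jz}$.

These quantities are defined as functions of $(z,y)$ for every transcript sequence $y$. The sequence $A_j$ is nonincreasing. The measure $A_j\mathscr L_{j-1}\,d\pi$ satisfies the hypothesis of Lemma 7.3, and $\mu_j\in V$. So the increments of $W$ are at most $2$, and they vanish once $W$ exceeds $1$. Thus $W_m\le3$ for every $y$. By the chain rule and Lemma 7.3,
$$\mathrm{KL}(\mathbb Q^Y\|\mathbb P^Y_0)\le2\,\mathbb E_{\mathbb Q}W_m+C\gamma. \tag{7.4}$$

*Step 2: stopping is unlikely.* The laws $\mathbb Q$ and $\mathbb P_\pi$ of $(z,Y^1,\dots,Y^j)$ agree on $\{A_j=1\}$. Therefore
$$\mathrm{TV}(\mathbb Q^Y,\mathbb P^Y_\pi)\le\mathbb Q(A_m=0)\le\mathbb Q\big(\max_j\log\mathscr L_j>\sqrt D\big)+\mathbb E_{\mathbb Q}W_m. \tag{7.5}$$
The process $\log\mathscr L_j$ is a $\mathbb Q$-submartingale, since the conditional mean of each increment given $(z,Y^{<j})$ is a divergence. Its final mean is the mutual information under $\mathbb Q$, and so
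$$\mathbb E_{\mathbb Q}\log\mathscr L_m\le\int\mathrm{KL}(\mathbb Q^{Y\mid z}\|\mathbb P_0^Y)\,d\pi\le\sum_j\int\mathrm{KL}(\mathbb P_{\varepsilon z}^{Y^j}\|\mathbb P_0^{Y^j})\,d\pi\le\tfrac12m\varepsilon^2F_1+C\gamma .$$
For the last bound, write the $j$-th term as $I(z;Y^j)+\mathrm{KL}(\mathbb P_\pi^{Y^j}\|\mathbb P_0^{Y^j})$, and use (7.2) and Lemma 7.3 with $\nu=\pi$.

Also $\mathbb E_{\mathbb Q}(\log\mathscr L_m)_-\le\mathbb E_{\mathbb Q}\mathscr L_m^{-1}=1$. By Doob's inequality, the first term on the right of (7.5) is at most $C(1+m\varepsilon^2F_1+\gamma)/\sqrt D$.

*Step 3: the linear terms.* To obtain (7.3) it remains to prove that $\mathbb E_{\mathbb Q}W_m\lesssim\eta$. Put
$$v_t(y)=\sum_{j\le t}\mathcal I_j\mu_j,\qquad h_y(z)=\max_{0\le t\le m}\langle z,v_t(y)\rangle .$$
Using again that the two laws agree on $\{A_j=1\}$, we have
$$\mathbb E_{\mathbb Q}W_m=\varepsilon^2\sum_j\mathbb E_{\mathbb Q}\big[A_j\langle z,\mathcal I_j\mu_j\rangle\big]=\varepsilon^2\,\mathbb E_\pi\sum_jA_j\langle z,\mathcal I_j\mu_j\rangle\le\varepsilon^2\,\mathbb E_\pi h_Y(z). \tag{7.6}$$
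By Cauchy–Schwarz, for every vector $\xi$ and $t'\le t$,
$$\langle\xi,v_t-v_{t'}\rangle^2\le\varepsilon^{-2}(W_t-W_{t'})\,\xi^\top\mathcal I\xi. \tag{7.7}$$

Fix $y$. By (7.7), for each $\tau>0$ the set $\{v_0,\dots,v_m\}$ is covered by at most $1+3/\tau^2$ sets of diameter at most $\tau\sqrt{\|\mathcal I\|}/\varepsilon$. Its own diameter is at most $\sqrt{3\|\mathcal I\|}/\varepsilon$. Dudley's entropy bound [20] for the sub-Gaussian process $v\mapsto\langle z,v\rangle$ gives
$$\int h_y\,d\pi\lesssim\sqrt{\|\mathcal I\|}/\varepsilon. \tag{7.8}$$

The dependence between $z$ and $Y$ contributes
$$\mathbb E_\pi h_Y(z)-\sum_y\mathbb P_\pi(y)\int h_y\,d\pi=\sum_y\operatorname{Cov}\big(h_y(\Phi(g)),\,\mathbb P_{\varepsilon\Phi(g)}(y)\big).$$
Let $\Phi'$ be the Jacobian of $\Phi$. Almost everywhere, the gradient of $h_y\circ\Phi$ is $\Phi'^\top v_t(y)$ for a maximizing index $t$. Write $\theta=\varepsilon\Phi(g)$ and $S_\theta(y)=\nabla_\theta\log\mathbb P_\theta(y)$. The matrix $O=\Phi'(g_s)\Phi'(g)^\top$ has norm at most one and does not depend on $y$. By the covariance identity, (7.7) and Jensen's inequality, the last display is at most
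$$\varepsilon\int_0^1\mathbb E\sum_y\mathbb P_\theta(y)\max_t\langle v_t(y),OS_\theta(y)\rangle\,ds\le\int_0^1\mathbb E\sqrt{3\operatorname{Tr}\big(O^\top\mathcal I\,O\,\mathcal I_Y(\theta)\big)}\,ds\le\sqrt{3\Gamma}.$$
In the last step we used that $\mathcal I_Y(\theta)=\sum_j\mathcal I_{K^j}(\theta)$ has trace at most $mF_1$ and Frobenius norm at most $mF_2$.

Together with (7.6) and (7.8), this shows that $\mathbb E_{\mathbb Q}W_m\lesssim\eta$. Now (7.3) follows from (7.4), (7.5) and Pinsker's inequality.

*The public coin case.* Here $V=\mathbb R^D$ and $m\varepsilon^2F_2\le c$. Since $\|\mathcal I\|\le\|\mathcal I\|_F\le mF_2$, we have $\eta\le\sqrt c+c$. Since $F_1\le\sqrt DF_2$, we also have $m\varepsilon^2F_1\le c\sqrt D$. So the right side of (7.3) is small.

*The private coin case.* The kernels are now fixed in advance, so the prior may depend on them. Let $V$ be spanned by eigenvectors of $\sum_j\mathcal I_{K^j}(0)$ belonging to its $\lceil D/2\rceil$ smallest eigenvalues. Then $\|\mathcal I\|\le2mF_1/D$. As $m\varepsilon^2F_1\le c\sqrt d$, we get $\eta\lesssim\sqrt c+c$, and the right side of (7.3) is again small. This proves Theorem 5.1. $\square$

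## 8. Lemma 5.2: Fisher information of a $b$-bit transcript

*Poissonization.* Fix $K$ and $\theta$, and draw a $\mathrm{Poi}(n)$ number of observations from $p_\theta$. If there are at least $n$, which has probability at least $1/2$, let $Y$ be the output of $K$ on the first $n$. Otherwise let $Y$ be an extra symbol. Then $Y$ takes at most $2^b+1\le e^{2b}$ values, and $\mathcal I_Y(\theta)\succeq\mathcal I_K(\theta)/2$.

The counts $\mathbf N=(N_i)$ are independent Poisson variables with means at most $2\lambda$. The score has coordinates $N_{2i-1}/(1+\theta_i)-N_{2i}/(1-\theta_i)$. It is the image of $\mathbf N-\mathbb E\mathbf N$ under a matrix of squared norm at most $8$. Write $\Xi(\xi)=\operatorname{Cov}(\mathbb E[\xi\mid Y])$. It therefore suffices to bound the trace and Frobenius norm of $\Xi(\mathbf N)$.

This matrix is $\preceq2\lambda I_d$ and has rank at most $d\wedge2^b$. That accounts for the terms $d\wedge2^b$ in $k_1$ and $k_2$.

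*An entropy bound.* Put $H_y=-\log\mathbb P(Y=y)$. For a centered vector $\xi$, a unit vector $v$ and $t>0$, Jensen's inequality gives
$$t\langle v,\mathbb E[\xi\mid Y=y]\rangle\le H_y+\log\mathbb Ee^{t\langle v,\xi\rangle}. \tag{8.1}$$
Suppose the coordinates of $\xi$ are independent and sub-Gaussian with variance proxy $\sigma^2$. Optimizing in (8.1) gives $\operatorname{Tr}\Xi(\xi)\le2\sigma^2\mathbb EH_Y\le4\sigma^2b$.

*Truncation.* For real $\ell\ge1$ put
$$\tau_\ell=1+6\lambda+\frac{3\ell}{\log(e+\ell/\lambda)},\qquad\sigma_\ell^2=\lambda+\frac1{L_0}+\psi(\ell).$$
Let $N\sim\mathrm{Poi}(\nu)$ with $\nu\le2\lambda$, and let $t=\log(e+\ell/\lambda)$. Then
$$\mathbb E(N-\tau_\ell)_+^2\le\mathbb E[N(N-\tau_\ell)_+]=\nu\,\mathbb E(N+1-\tau_\ell)_+\le\nu e^{\nu e^t-t(\tau_\ell-1)}\le2\lambda e^{-\ell}. \tag{8.2}$$

Next let $f$ be $1$-Lipschitz with values in $[0,\tau]$, and let $N'$ be an independent copy of $N$. By symmetrization, for all real $t$,
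$$\log\mathbb Ee^{t(f(N)-\mathbb Ef(N))}\le\log\mathbb E\cosh\big(t(N-N')\big)=2\nu(\cosh t-1)\le2\lambda t^2e^{|t|}.$$
The left side is also at most $|t|\tau$. Use the first bound for $|t|\le\frac12\log(e+\tau/\lambda)$ and the second otherwise. Since $\sqrt{e+y}\lesssim1+y/\log(e+y)$, the variable $f(N)$ has variance proxy at most $C(\lambda+\tau/\log(e+\tau/\lambda))$.

The function $\tau\mapsto\tau/\log(e+\tau/\lambda)$ is subadditive. At the three summands of $\tau_\ell$ it is at most $1/L_0$, $6\lambda$ and $C\psi(\ell)$, respectively. Thus, applying $f$ coordinatewise,
$$\operatorname{Tr}\Xi(f(\mathbf N))\lesssim b\sigma_\ell^2\qquad\text{whenever }0\le f\le\tau_\ell. \tag{8.3}$$

*The trace.* We must show that $\operatorname{Tr}\Xi(\mathbf N)\lesssim b\sigma_L^2$, and we treat the two possible values of $L$ in turn.

For $\ell=\log(e+d/b)$, write $\mathbf N=\mathbf N\wedge\tau_\ell+(\mathbf N-\tau_\ell)_+$. By (8.2) and (8.3),
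$$\operatorname{Tr}\Xi(\mathbf N)\lesssim b\sigma_\ell^2+d\lambda e^{-\ell}\lesssim b\sigma_\ell^2.$$

For $\ell=b$, apply (8.1) to $\xi=\mathbf N-\mathbb E\mathbf N$. The logarithmic moment generating function there is at most $\lambda t^2e^t$. Since $\mathbb P(H_Y>2b+y)\le e^{-y}$, we have $\mathbb EH_Y^2\lesssim b^2$. Hence, for every $t>0$,
$$\operatorname{Tr}\Xi(\mathbf N)\lesssim\lambda^2t^2e^{2t}+b^2/t^2.$$
Take $t=\sqrt{b/\lambda}$ if $b\le\lambda$, and $t=\frac12\log(e+b/\lambda)$ otherwise. The right side is then at most $Cb(\lambda+\psi(b))$. This proves $F_1\lesssim\lambda k_1$.

*The Frobenius norm.* Put $\tau_0=0$ and decompose $\mathbf N=\sum_{\ell\ge0}\xi^\ell$ into the layers $\xi^\ell=\mathbf N\wedge\tau_{\ell+1}-\mathbf N\wedge\tau_\ell$. The coordinates of $\xi^\ell$ are independent and have variance at most $2\lambda e^{-\ell}$. For $\ell\ge1$ this follows from (8.2), and for $\ell=0$ from the fact that truncation does not increase variance. By (8.3) and $\sigma^2_{\ell+1}\le(\ell+2)(\lambda+1/L_0)$,
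$$\|\Xi(\xi^\ell)\|_F^2\le\|\Xi(\xi^\ell)\|\operatorname{Tr}\Xi(\xi^\ell)\lesssim(\ell+2)e^{-\ell}\,\lambda b\,(\lambda+1/L_0).$$
By Cauchy–Schwarz, $\Xi(\mathbf N)\preceq\sum_\ell(\ell+1)(\ell+2)\,\Xi(\xi^\ell)$. Therefore $\|\Xi(\mathbf N)\|_F\lesssim\sqrt{\lambda b(\lambda+1/L_0)}$, which proves $F_2\lesssim\lambda\sqrt{k_2}$. $\square$

## Appendix A. Auxiliary lemmas for the upper bound

**Proof of Lemma 4.1.** Let $\hat g,\hat g'$ be the two copies, with covariance $\Sigma$. Put $\tau=|g^0|/M+1/M^2$ and $E=|g-g^0|^2$. The statistic $\langle\hat g-g^0,\hat g'-g^0\rangle$ has mean $E$ and variance at most $2E\|\Sigma\|_F+\|\Sigma\|_F^2$. Moreover $\|\Sigma\|_F\le|g|/M\le\tau+\sqrt{E\tau}$.

The variance is thus at most $\tau^2$ under the null, and a small multiple of $E^2$ when $E\ge C\tau$. Reject when the statistic exceeds $C\tau/2$, and apply Chebyshev's inequality. $\square$

**Proof of Lemma 4.2.** Take
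$$f(y)=1\wedge\frac{\big(y-(\mu-5a)_+\big)_+}{10a}.$$
Then $G(\mu)\le1\wedge\mu$. We have $G'(\nu)=\mathbb E[f(Z'+1)-f(Z')]\ge0$, where $Z'$ is $\mathrm{Poi}(\nu)$ or $\mathrm{Bin}(M-1,\nu/M)$.

If $|\nu-\mu|\le a$, then $|\mathbb EZ'-\mu|\le2a$ and $\operatorname{Var}Z'\le2a^2$. So $|Z'-\mu|\le4a$ with probability at least $1/2$, and $G'(\nu)\ge1/(20a)$. This gives the bound on $|G(\nu)-G(\mu)|$.

Since $\mu/a\ge a(1\wedge\mu)/2$, we get $G(\mu)-G((1-x)\mu)\ge\frac1{40}(1\wedge\mu)(1\wedge ax)$. This implies (4.3) and, with $x=1$, the lower bound on $G(\mu)$. $\square$

**Proof of Lemma 4.3.** (a) Let $Z$ be the collision count, $\sigma=n/\sqrt d\ge1/10$ and $E=n^2|\Delta|^2$. Then $n^2|p|^2=\sigma^2+E$ and $\mathbb E_pZ-\mathbb E_uZ=\binom n2|\Delta|^2\ge E/4$. The variance formula for U-statistics gives
$$\operatorname{Var}_pZ\le n^2|p|^2+n^3\sum_ip_i\Delta_i^2\le\sigma^2+E+E\sqrt{\sigma^2+E}. \tag{A.1}$$
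The condition $\chi^2\ge C\sqrt d/n$ says that $E\ge C\sigma$, and then (A.1) is a small multiple of $E^2$. Reject when $Z-\mathbb E_uZ>C\sigma/8$, and apply Chebyshev's inequality.

(b) Each machine counts its observations in $B$, applies the function $f$ of Lemma 4.2 with $\mu=nu(B)$, and sends a bit with this success probability. The null mean of the bit is at most $1\wedge\mu$. Under the alternative the mean changes by at least
$$\frac1{20}\Big(1\wedge\frac{C(\sqrt{\mu/m}+1/m)}{\sqrt{1+\mu}}\Big).$$
For large $C$ and $m$ this is a large multiple of $\sqrt{(1\wedge\mu)/m}+1/m$, so Lemma 4.1 applies.

(c) Let $B$ contain each cell independently with probability $1/2$. Then $p(B)-u(B)=\frac12\sum_i\pm\Delta_i$, with independent fair signs. By the Paley–Zygmund inequality, its square is at least $|\Delta|^2/8$ with probability at least $1/12$. Draw a large constant number of such sets, and apply (b) to each of them on a separate group of machines. $\square$

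**Proof of Lemma 4.4.** The assumption reads $\sigma\rho^2\ge C/\sqrt m$. Let $p_s=u+s\Delta$ for $0\le s\le1$.

*The case $\sigma\le1/10$.* Put $\beta(s)=\mathbb P_{p_s}(Z>0)=1-n!\,e_n(p_s)$, where $e_n$ is the elementary symmetric polynomial. Differentiating and using $\sum_i\Delta_i=0$ gives
$$\beta'(s)=\frac{n(n-1)s}{2d}\sum_{i\ne l}(\Delta_i-\Delta_l)^2\,Q_{il}(s)\ge0.$$
Here $Q_{il}(s)$ is the probability that $n-2$ draws from $p_s$ are distinct and avoid $i$ and $l$.

For $s\le1\wedge\chi^{-1}$ we have $|p_s|^2\le2/d$, so $Q_{il}(s)\ge1-\sigma^2-2\sqrt2\sigma\ge1/2$. Hence
$$\beta(1)-\beta(0)\ge\sigma^2(1\wedge\chi^2)/8\ge\sigma^2\rho^2/32,\qquad\beta(0)\le\sigma^2.$$
The change in mean is a large multiple of $\sigma/\sqrt m$. Since $\rho\le2$ we have $\sigma\sqrt m\ge1$, so it is also a large multiple of $1/m$. Lemma 4.1 applies.

*The case $\sigma>1/10$.* By Lemma 4.3(a) we may assume $n^2|\Delta|^2\lesssim\sigma$, and then $n|p_s|\lesssim\sigma$. Put $\beta(s)=\mathbb E_{p_s}\sin(\omega(Z-z_0))$. Symmetry under permutations of the cells gives $\beta'(0)=0$.

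Let $Z'$ and $N_i$ be the collision count and the cell counts of $n-2$ draws from $p_s$. Adding two observations $i$ and $l$ creates $N_i+N_l+\mathbf 1\{i=l\}$ collisions. With $\zeta=e^{\mathrm i\omega}$ we obtain
$$\frac{\beta''(s)}{n(n-1)}=\operatorname{Im}\mathbb E\Big[\zeta^{Z'-z_0}\Big\{(\zeta-1)\sum_i\Delta_i^2\zeta^{2N_i}+\Big(\sum_i\Delta_i\zeta^{N_i}\Big)^2\Big\}\Big].$$

For real $y$ we have $\operatorname{Im}[(\zeta-1)\zeta^y]\ge\omega-\omega^2(|y|+1)$. By (A.1), $\mathbb E|Z'-z_0+2N_i|+1\lesssim\sigma$. So the first term contributes at least $\omega|\Delta|^2(1-C\omega\sigma)$.

For the second term put $F=\sum_i\Delta_i\zeta^{N_i}$. The Efron–Stein inequality gives
$$\mathbb E|F-\mathbb EF|^2\le2n\omega^2\sum_ip_{s,i}\Delta_i^2\lesssim\omega^2\sigma|\Delta|^2.$$
The mean $\mathbb E\zeta^{N_i}=(1+p_{s,i}(\zeta-1))^{n-2}$ is $n\omega$-Lipschitz in $p_{s,i}$. Since $\sum_i\Delta_i=0$, this gives $|\mathbb EF|^2\le n^2\omega^2|\Delta|^4\lesssim\omega^2\sigma|\Delta|^2$. So the second term is at most $C\omega^2\sigma|\Delta|^2$ in absolute value.

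Take $\omega=c/\sigma$ with $c$ small. Then $\beta''(s)\ge n(n-1)\omega|\Delta|^2/2$ on $[0,1]$, and so $\beta(1)-\beta(0)\ge c\sigma\rho^2/8$. This is a large multiple of $1/\sqrt m$, and Lemma 4.1 applies. $\square$

## Appendix B. Proof of Theorem 6.1

*Lower bound.* Let $D=d_*/2$. Fix a nonzero smooth function $\phi$ with compact support in $(0,1)$, $\int\phi=0$ and $|\phi|\le1$. Put
$$\phi_i(x)=\phi(Dx-i+1),\qquad f_\theta=1+\sum_i\theta_i\phi_i .$$
Given a draw from $p_\theta$ equal to $2i-1$ or $2i$, generate a point of $[(i-1)/D,i/D]$ with density $D(1+\phi_i)$ or $D(1-\phi_i)$, respectively. The result has density $f_\theta$. Thus every protocol for the density model yields a protocol of the same type for the multinomial model.

For $\theta\in\Theta_\varepsilon$ we have $\|f_\theta-1\|_{L_1}\ge\varepsilon\|\phi\|_{L_1}/100$. We also have $\|f_\theta-1\|_{\mathcal H^s}\le C\varepsilon D^s$, by differentiation for integer $s$ and by interpolation otherwise. Take $\varepsilon=cd_*^{-s}$. Then $\varepsilon^2\le c^2(1\wedge r_\star(d_*))$, so for small $c$ the Sobolev constraint holds and (5.1) applies.

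*Upper bound.* If $d_*=2$, the alternative is empty for large $C$. Otherwise put $J=d_*/2$, so that $r_\star(J)<J^{-2s}$, and let $l=\lceil s\rceil$.

Let $h=f-1$. By polynomial approximation in Sobolev spaces [23], there is a function $Q$, equal to a polynomial of degree less than $l$ on each of $J$ equal intervals, such that $\|h-Q\|_{L_1}\le CRJ^{-s}$.

Let $\Pi$ denote averaging over $lJ$ equal bins. A polynomial of degree less than $l$ whose integrals over $l$ adjacent intervals vanish has $l$ zeros, and so is zero. Equivalence of norms in finite dimension and scaling therefore give $\|\Pi Q\|_{L_1}\ge c\|Q\|_{L_1}$. Since $\Pi$ contracts $L_1$,
$$\|\Pi h\|_{L_1}\ge c\|h\|_{L_1}-CRJ^{-s}.$$
The left side is the $\ell_1$-distance of the binned distribution from uniform. If $\|h\|_{L_1}$ is a large multiple of $\rho_*$, this distance is a large multiple of $J^{-s}$. As $r_\star(lJ)\lesssim r_\star(J)<J^{-2s}$, Theorem 3.2 applied to the binned data completes the proof. $\square$

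## References

[1] B. Szabó, L. Vuursteen and H. van Zanten. Optimal high-dimensional and nonparametric distributed testing under communication constraints. *Ann. Statist.*, 2023. arXiv:2202.00968.

[2] J. Acharya, C. L. Canonne and H. Tyagi. Inference under information constraints I: Lower bounds from chi-square contraction. *IEEE Trans. Inform. Theory*, 2020.

[3] J. Acharya, C. L. Canonne and H. Tyagi. Inference under information constraints II: Communication constraints and shared randomness. *IEEE Trans. Inform. Theory*, 2020.

[4] J. Acharya, C. L. Canonne, Y. Liu, Z. Sun and H. Tyagi. Interactive inference under information constraints. *IEEE Trans. Inform. Theory*, 2022.

[5] J. Acharya, C. L. Canonne and H. Tyagi. Distributed signal detection under communication constraints. *COLT*, 2020.

[6] C. L. Canonne and Nimitt. Distributed Gaussian mean testing under communication constraints: messages, samples, and coins. arXiv:2605.29426, 2026.

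[7] O. Fischer, U. Meir and R. Oshman. Distributed uniformity testing. *PODC*, 2018.

[8] U. Meir, D. Minzer and R. Oshman. Can distributed uniformity testing be local? *PODC*, 2019.

[9] I. Diakonikolas, T. Gouleakis, D. M. Kane and S. Rao. Communication and memory efficient testing of discrete distributions. *COLT*, 2019.

[10] C. L. Canonne, A. Gentle and V. Singhal. Uniformity testing under user-level local privacy. *ITCS*, 2026.

[11] L. Vuursteen. Optimal private and communication constraint distributed goodness-of-fit testing for discrete distributions in the large sample regime. *NeurIPS*, 2024.

[12] J. Acharya, C. L. Canonne, Y. Liu, Z. Sun and H. Tyagi. Distributed estimation with multiple samples per user: Sharp rates and phase transition. *NeurIPS*, 2021.

[13] D. Yuan, T. Guo and Z. Huang. Distributed nonparametric estimation: from sparse to dense samples per terminal. *ICML*, 2025.

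[14] L. Paninski. A coincidence-based test for uniformity given very sparsely sampled discrete data. *IEEE Trans. Inform. Theory*, 2008.

[15] L. P. Barnes, Y. Han and A. Özgür. Lower bounds for learning distributions under communication constraints via Fisher information. *J. Mach. Learn. Res.*, 2020.

[16] E. Aras, K.-Y. Lee, A. Pananjady and T. A. Courtade. A family of Bayesian Cramér–Rao bounds, and inequalities for log-concave priors. *ISIT*, 2019.

[17] T. Rothvoss. Constructive discrepancy minimization for convex sets. *SIAM J. Comput.*, 2017.

[18] R. Raz. A time-space lower bound for a large class of learning problems. *FOCS*, 2017.

[19] O. Goldreich. The uniform distribution is complete with respect to testing identity to a fixed distribution. *ECCC*, 2016.

[20] S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.

[21] S. G. Bobkov, F. Götze and C. Houdré. On Gaussian and Bernoulli covariance representations. *Bernoulli*, 2001.

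[22] Z. Šidák. Rectangular confidence regions for the means of multivariate normal distributions. *J. Amer. Statist. Assoc.*, 1967.

[23] T. Dupont and R. Scott. Polynomial approximation of functions in Sobolev spaces. *Math. Comp.*, 1980.
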